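\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb}

\def\dual{{\vee}}
\def\ee{{\rm e}}
\def\Fock{{\rm Fock}}
\def\Res{{\rm Res}\,}
\def\ch{{\rm ch}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}
\def\cZ{{\mathcal Z}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Target space duality and conifold transitions]{On target space duality and conifold transitions for (0,2) models}
\author{Claude}
\date{Autonomous unpublished manuscript}

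\begin{abstract}
We prove that (0,2) linear sigma models related by the conifold form of
Distler-Kachru duality have isomorphic instanton corrected vertex algebras.
We also prove that instanton corrections turn the vertex algebra of the resolved
conifold into that of the deformed conifold. We deduce that the cohomology of
twisted chiral de Rham sheaves forms a family of vertex algebras across any
conifold transition over which the gauge bundle extends.
\end{abstract}

\maketitle

\section{Introduction}
Our purpose is to prove that the vertex algebras of (0,2) theories pass through
conifold transitions, so that threefolds of different topology give members of
one family of algebras. For toric models we obtain an explicit isomorphism, which
trades a K\"ahler parameter of one threefold for a complex structure parameter of
the other. The mechanism behind it is local, and this lets us treat transitions
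that have no toric description.

\smallskip
We begin with some background. A complex manifold $X$ with a vector bundle $E$
such that $\ch_2(E)=\ch_2(TX)$ carries twisted chiral de Rham sheaves
\cite{MSV,GMS1,GMS2,GMS3}. Their cohomology is the large volume limit of the
half-twisted (0,2) sigma model of $(X,E)$. For toric hypersurfaces and $E=TX$,
Borisov \cite{B} computed this cohomology from a lattice vertex algebra whose
product is truncated by a fan. He proposed that instanton corrections consist in
removing the truncation. Borisov and Kaufmann \cite{BK} extended this to Witten's
(0,2) deformations of the quintic \cite{W}. We take their prescription as the
definition of instanton corrections.

\smallskip
The CY-LG correspondence has a consequence that is special to (0,2) theories.
Distler and Kachru \cite{DK} found that pairs $(X,E)$ of different topology can
share a Landau-Ginzburg phase. Blumenhagen \cite{Bl} conjectured that such
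theories are isomorphic throughout their moduli spaces. The alternative is that
two different moduli spaces meet along a special locus, and the question has
remained open, see \cite{AF}. In a large class of examples, which includes the
quintic, the two threefolds are related by a conifold transition \cite{BR,ABG}.
Massless spectra have been compared in thousands of cases \cite{BR}. The closest
work to ours is that of Anderson, Gray, Patil and Scanlon \cite{AGPS}, who
construct a map between the field spaces of the four-dimensional theories and use
it to match Yukawa couplings.

\smallskip
We prove the conjecture for the vertex algebras of all dual pairs of conifold
type. In such a pair, one model has a superpotential $W_G$ that imposes an
equation $G=0$. The other has a superpotential $\widetilde W_G$ that imposes
equations $Ay=0$, where $A$ is a $2\times 2$ matrix and $y\in\PP^1$, and $G$
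becomes part of its bundle. Let $q$ be the K\"ahler parameter of this $\PP^1$.
The algebras $V_{W,g}$ are defined in Section \ref{sec.linear}.

\medskip\noindent
{\bf Theorem \ref{duality}.}
The vertex algebra $V_{\widetilde W_G,\,\tilde g}$ of the dual model is isomorphic
to the vertex algebra $V_{W_{G'},\,g}$ of the original model with
$G'=G+q^{-1}\det A$.
\medskip

Thus the resolution of the nodal threefold $\det A=0$, with its exceptional curves
at finite area, has the same algebra as the smoothing $\det A+qG=0$. In Theorem
\ref{local} we prove the local form of this statement: the instanton corrected
algebra of the resolved conifold is an algebra of chiral differential operators on
the deformed conifold $\det A=q$. Gluing this local model into a compact threefold
gives our most general result.

\medskip\noindent
{\bf Theorem \ref{main}.}
Let $\cX\to\Delta$ be a smoothing of a compact nodal threefold $X_0$, and let $\cE$
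be a vector bundle on $\cX$. Let $Y$ be a small resolution of $X_0$ whose Hodge to
de Rham spectral sequence degenerates at $E_1$, and let $E$ be the pullback of $\cE$
to $Y$. Assume $\ch_2(E)=\ch_2(TY)$, and let $\cD_Y$ be any twisted chiral de Rham
sheaf of $(Y,E)$. After shrinking $\Delta$, there is a family of vertex algebras
over $\Delta$ whose fiber at $0$ is $H^*(Y,\cD_Y)$ and whose fiber at $t\neq0$ is
the cohomology of a twisted chiral de Rham sheaf of $(X_t,\cE\vert_{X_t})$.
\medskip

The degeneration holds if $Y$ is K\"ahler or if $X_0$ is projective. The threefolds
$X_t$ need not be K\"ahler, and no Calabi-Yau condition is imposed. Near each
exceptional curve the deformation is precisely the instanton correction of that curve.

\smallskip
Several ingredients have earlier sources. We use the bosonization of \cite{FMS}.
Borisov's deformation for projective spaces was studied by Malikov and Schechtman
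\cite{MS}, and Tan and Yagi \cite{TY} observed that instantons can make the unit of a
(0,2) chiral algebra exact. The change of variables in Theorem \ref{duality}
resembles a degenerate case of the triality of \cite{GGP}. For five-branes, the idea
that a geometric transition sums up instantons appears in \cite{ABK}.

\smallskip
Section \ref{sec.overview} collects the facts that we quote. In Section
\ref{sec.linear} we attach a vertex algebra to an abelian (0,2) linear sigma model
and prove Theorem \ref{duality}. Section \ref{sec.local} contains the local Theorem
\ref{local}, and Section \ref{sec.global} the proof of Theorem \ref{main}. We apply
the results to the quintic and to other projective transitions in Section
\ref{sec.quintic}. Section \ref{sec.last} lists what remains open.

\section{Overview of twisted chiral de Rham sheaves and bosonization}\label{sec.overview}
All vertex algebras are superalgebras. We write $\Res v$ for the derivation
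${\rm Res}_{z=0}\,v(z)$.

\smallskip
Let $Z\to S$ be a submersion of complex manifolds with $\dim S\leq1$, and let $\cE$
be a vector bundle on $Z$. Local coordinates $s_i$ along the fibers and a frame of
$\cE$ define a \emph{free system}. It is generated by the holomorphic functions $F$
on $Z$ and fermions $\phi^\alpha$ in weight zero, and by bosons $\beta_i$ and
fermions $\psi_\alpha$ in weight one, with the operator product expansions (OPEs)
$$
\beta_i(z)F(w)\sim\frac{(\partial F/\partial s_i)(w)}{z-w},\qquad
\psi_\alpha(z)\phi^{\alpha'}(w)\sim\frac{\delta_\alpha^{\alpha'}}{z-w}.
$$
Functions on $S$ are scalars. A \emph{twisted chiral de Rham sheaf} of $(Z/S,\cE)$,
or \emph{twisted sheaf} for short, is a sheaf of vertex algebras graded by weight
and fermion number, with weight zero part $\Lambda^*\cE^\dual$, which is locally
isomorphic to a free system. Isomorphisms are required to be the identity in
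weight zero.

\begin{proposition}[\cite{GMS1,GMS2,GMS3}]\label{gms}
{\rm (a)} A twisted sheaf is locally isomorphic to the free system of any given
coordinates and frame. Twisted sheaves form a gerbe with band $\Omega^{2,cl}_{Z/S}$.
A closed form $\omega$ acts by
$\beta_i\mapsto\beta_i+\omega(\partial/\partial s_i,\cdot)$.

{\rm (b)} The class of the gerbe is a nonzero multiple of $\ch_2(T_{Z/S})-\ch_2(\cE)$.

{\rm (c)} Each weight component of a twisted sheaf has a natural finite filtration.
Its quotients are tensor products of symmetric and exterior powers of $T_{Z/S}$,
$\cE$ and their duals, and the weight preserving mode of a function acts on them by
multiplication.
\end{proposition}

The formulas behind these statements are established over a general ground ring.
Together with the Poincar\'e lemma along the fibers, they give the holomorphic
version stated here.

\smallskip
We will use two operations on twisted sheaves. By part (a), both can be checked on a
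free system.

First, let $S$ be a point and let $g:Z\to\CC$ be a submersion. Denote by $\cD^g$ the
centralizer of $g$ in a twisted sheaf $\cD$, modulo the ideal generated by
$\partial g$. Taking $g$ as a coordinate shows that $\cD^g$ is a twisted sheaf of
$(Z/\CC,\cE)$. The functor $\cD\mapsto\cD^g$ is a morphism of gerbes over the
restriction map $\Omega_Z^{2,cl}\to\Omega^{2,cl}_{Z/\CC}$.

Second, the operator
\begin{equation}\label{koszul}
\Res(s_1\psi_1+\ldots+s_c\psi_c)
\end{equation}
is a Koszul differential in the modes of the fields. Its cohomology is the free
system on $\{s_1=\ldots=s_c=0\}$ generated by the remaining bosons and fermions.

\smallskip
For an integral lattice $L$ we denote by $\Fock(L)$ its lattice vertex algebra. The
vertex operator $\ee^\mu$ has parity $(\mu,\mu)$, and
$\ee^\mu(z)\ee^{\mu'}(w)$ has leading term $\pm(z-w)^{(\mu,\mu')}\ee^{\mu+\mu'}(w)$.

\begin{proposition}[\cite{FMS}, see also \cite{Fre}]\label{fms}
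Let $L=\ZZ\gamma\oplus\ZZ\chi$ with $(\gamma,\gamma)=0$ and
$(\gamma,\chi)=(\chi,\chi)=1$. Grade $\Fock(L)$ by the coefficient of $\chi$. The part
of degree zero is the algebraic free system on $\CC^*$ with coordinate
$x=\ee^\gamma$. The kernel of $\Res\ee^\chi$ on this part is the algebraic free
system on $\CC$.
\end{proposition}

The differential $\Res\ee^\chi$ sends $\ee^{-\chi}$ to $\pm1$, so it is acyclic on
$\Fock(L)$. Therefore the part of nonnegative degree is a resolution of the free
system on $\CC$.

\section{Vertex algebras of (0,2) linear sigma models and target space duality}\label{sec.linear}
A \emph{model} consists of bosonic variables $x_i$, $i\in I$, fermionic variables
$\Lambda_\alpha$, charges $Q(x_i),Q(\Lambda_\alpha)\in\ZZ^\rho$, and a superpotential
$W=\sum_\alpha\Lambda_\alpha F_\alpha(x)$ of charge zero, where the $F_\alpha$ are
polynomials. We require that the $Q(x_i)$ generate $\ZZ^\rho$ and that the anomaly
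cancels:
\begin{equation}\label{anomaly}
\sum_iQ(x_i)\otimes Q(x_i)=\sum_\alpha Q(\Lambda_\alpha)\otimes Q(\Lambda_\alpha).
\end{equation}

Let $L_0$ be the orthogonal sum of copies $\ZZ\gamma_i\oplus\ZZ\chi_i$ of the lattice
of Proposition \ref{fms} and of lattices $\ZZ\theta_\alpha$ with
$(\theta_\alpha,\theta_\alpha)=1$. It is unimodular. Set $x_i=\ee^{\gamma_i}$,
$\eta_i=\ee^{\chi_i}$, $\Lambda_\alpha=\ee^{\theta_\alpha}$ and
$$
J^k=\sum_iQ^k(x_i)(\chi_i-\gamma_i)+\sum_\alpha Q^k(\Lambda_\alpha)\theta_\alpha,
\qquad 1\leq k\leq\rho.
$$
The pairing with $J^k$ gives the $k$-th charge on $\gamma_i$ and $\theta_\alpha$, and
zero on $\chi_i$. By \eqref{anomaly} the $J^k$ span an isotropic sublattice $J$. Put
$L=J^\perp/J$. We realize $\Fock(L)$ as the quotient of $\Fock(J^\perp)$ in which the
central fields $\ee^{J^k}$ are equal to one. This involves a choice of their signs.

\smallskip
Let $N$ be the quotient of $\ZZ^I$ by the $\rho$ vectors $(Q^k(x_i))_{i\in I}$. Let
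$v_i\in N$ be the images of the basis vectors, and let $K^\dual$ be the monoid they
generate. The assignment $\chi_i\mapsto v_i$, $\gamma_i\mapsto0$,
$\theta_\alpha\mapsto0$ grades $\Fock(L)$ by $N$. For a monoid $C\subseteq N$ we denote
by $\Fock_C$ the subalgebra with degrees in $C$.

\begin{definition}
For nonzero complex numbers $g_i$, the vertex algebra $V_{W,g}$ of the model is the
cohomology of $\Fock_{K^\dual}$ with respect to
$$
D_{W,g}=\Res\Big(W+\sum_ig_i\eta_i\Big).
$$
\end{definition}

The exponents that occur in $D_{W,g}$ have nonnegative pairings with each other, so
$D_{W,g}^2=0$. Rescaling the $\eta_i$ shows that $V_{W,g}$ depends on $g$ only through
the K\"ahler parameters $\prod_ig_i^{Q^k(x_i)}$. Changing the sign of $\ee^{J^k}$
changes the sign of the $k$-th parameter.

\begin{remark}
Suppose that each $x_i$ is accompanied by one fermion $\Lambda_i$ of the same charge.
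In the basis $\gamma_i$, $\chi_i-\gamma_i+\theta_i$, $\theta_i-\gamma_i$ we get
$L=M\oplus N\oplus\ZZ^I$ with $M$ dual to $N$. Then $D_{W,g}$ takes the form of the
differential of \cite{BK}, with $\rho$ additional pairs of fermions.
\end{remark}

Let $\Sigma$ be a smooth fan which subdivides the cone spanned by $K^\dual$ and has the
$v_i$ as its ray generators. Let $Z$ be its toric variety. Following \cite{B}, define
$\Fock^\Sigma_{K^\dual}$ by declaring a product to be zero unless the degrees of the
factors lie in a common cone of $\Sigma$. This is the large volume limit of
$\Fock_{K^\dual}$ in the phase $\Sigma$.

\smallskip
We call the phase \emph{geometric} if the following conditions hold.
\begin{itemize}
\item $Z$ is the total space of a sum of line bundles over a smooth projective toric
variety $B$, with fiber coordinates $p_l$.
\item The fermions fall into two groups, and
$W=\sum_j\Gamma_jG_j+\sum_{a,l}\Lambda_aF_a^lp_l$, where $G_j$ and $F_a^l$ are sections
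of line bundles on $B$.
\item The $G_j$ cut out a smooth complete intersection $X$, and the map
$F:\bigoplus_a\cO(Q(\Lambda_a))\to\bigoplus_l\cO(-Q(p_l))$ is surjective on $X$.
\end{itemize}
The next statement is the analog of \cite[Theorem 5.1]{BK}, and its proof follows the
method of \cite{B}.

\begin{proposition}\label{limit}
{\rm (a)} There is a twisted sheaf $\cC$ on $Z$, in the Zariski topology, such that the
cohomology of $\Fock^\Sigma_{K^\dual}$ with respect to $D_{W,g}$ is isomorphic as a
vertex algebra to the hypercohomology of $(\cC,\Res W)$.

{\rm (b)} In a geometric phase this is the cohomology of a twisted sheaf of $(X,E)$,
where $E^\dual=\ker F$.
\end{proposition}

\begin{proof}
(a) Let $\sigma$ be a maximal cone. The charges of the $x_j$ with $v_j\notin\sigma$ form
a basis of $\ZZ^\rho$. Hence a vector in the span of the $\theta_\alpha$ and of the
$\gamma_i,\chi_i$ with $v_i\in\sigma$ can be made neutral in a unique way by adding a
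combination of these $\gamma_j$. This gives an isometric embedding of a unimodular
lattice into $L$. The ranks agree, so it is an isomorphism. By Proposition \ref{fms}, for
every face $\tau$ of $\sigma$ the complex
$(\Fock_\tau,\sum_{v_i\in\tau}g_i\Res\eta_i)$ is a resolution of a free system
$\cC(Z_\tau)\subseteq\Fock_0$ on the affine chart $Z_\tau$. Passing to a smaller face
localizes this system, so the systems glue to a twisted sheaf $\cC$.

The inclusion $\cC(Z_\tau)\to\Fock_\tau$ remains a quasi-isomorphism when $\Res W$ is
added to the differential. Indeed, grade the cokernel by $\ZZ_{\geq0}$, giving each
$v_i\in\tau$ degree one. The $\eta$-part of the differential is acyclic of degree one, and
$\Res W$ has degree zero. So the top component of any cocycle can be removed by a
coboundary, and we repeat.

Now regard $\Sigma$ as a finite topological space whose open sets are the subfans. The
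projections onto faces make $\tau\mapsto\Fock_\tau$ a sheaf of differential vertex
algebras. Its sections over a subfan are the elements with degrees in the support of that
subfan. Thus it is flabby, with global sections $\Fock^\Sigma_{K^\dual}$. Since $\cC$ has
no higher cohomology on affine charts, (a) follows.

\smallskip
(b) Push $\cC$ forward to $B$. Its components of fixed weight and fixed degree in the
$p_l$ are filtered by coherent sheaves, so we may pass to the holomorphic category on $B$.
Away from $X$ an invertible function is exact, and the complex is acyclic. Near a point
of $X$, take the $G_j$ as part of a coordinate system, and change the frame $\Lambda_a$ so
that $F$ is a projection. The formulas for this change are polynomial and homogeneous in
the $p_l$. Then $\Res W$ has the form \eqref{koszul}, and its cohomology is a twisted sheaf
of $(X,E)$. Give the $\Gamma_j$ and the $p_l$ degree one. The differential has degree one
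and the cohomology sheaf lies in degree zero. Hence the truncation $\tau^{\leq0}$ connects
the complex with its cohomology by multiplicative quasi-isomorphisms.
\end{proof}

We now describe the dual pairs. Suppose that the bosonic variables of a model are
$x,p_1,p_2$, where $x$ is a collection of variables, and that
\begin{equation}\label{W}
W_G=\Gamma_1'(ap_1+bp_2)+\Gamma_2'(cp_1+dp_2)+\Lambda'G+W'(x,p_1,p_2).
\end{equation}
Here $G$ and the entries of
$A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ are polynomials in $x$, and
$W'$ involves only the remaining fermions. Assume that
\begin{equation}\label{samedegree}
Q(\Lambda')=Q(\Gamma_1')+Q(\Gamma_2')+Q(p_1)+Q(p_2),
\end{equation}
so that $G$ and $\det A$ have the same charge.

\begin{definition}\label{dualmodel}
The \emph{dual model} has variables $y_i,\Gamma_i,\Lambda$ in place of
$p_i,\Gamma_i',\Lambda'$, with the same charges, and a new boson $p$ of charge zero. It
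has one more charge $Q^0$, equal to $1$ on $y_1,y_2,\Lambda$, to $-1$ on
$p,\Gamma_1,\Gamma_2$, and to $0$ on the other variables. Its superpotential is
$$
\widetilde W_G=\Gamma_1(ay_1+by_2)+\Gamma_2(cy_1+dy_2)+\Lambda pG+W'(x,py_1,py_2).
$$
Its parameters $\tilde g$ are $g$, with $g_{y_i}=g_{p_i}$, and one more number $g_p$. The
new K\"ahler parameter is $q=g_{y_1}g_{y_2}/g_p$.
\end{definition}

Condition \eqref{anomaly} for the dual model follows from \eqref{samedegree}. This is the
form of target space duality in which the gauge group gains a factor and the targets are
related by a conifold transition \cite{Bl,BR,ABG}. To bring a model to the form \eqref{W}
one may first have to add a boson and a fermion that cancel in the monad, as in Section
\ref{sec.quintic}.

\smallskip
The duality rests on the following identity, which we will use again in the next section.

\begin{lemma}\label{key}
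Let $m,n_1,n_2$ be isotropic lattice vectors with $(n_1,n_2)=0$, $(m,n_1)=1$ and
$(m,n_2)=-1$. Let $\xi=\ee^m$ and let $u_i$ be a multiple of $\ee^{n_i}$. Let
$\psi_i,\phi^i$ be two pairs of free fermions commuting with these fields. Let $a,b,c,d$ be
even fields commuting with each other and with all of the above. Put
\begin{equation}\label{D}
D=\Res\big(\psi_1(u_1+a+b\xi^{-1})+\psi_2(u_2+d+c\xi)\big)
\end{equation}
and $h=u_1\phi^2-d\phi^1+b\xi^{-1}\phi^2$. Then $Dh=u_1u_2-\det A$.
\end{lemma}

\begin{proof}
The OPE of $\xi^{-1}$ and $u_1$ has a simple pole. Put
$w=\psi_1\phi^2\,(\xi^{-1})_{(0)}u_1$. By skew symmetry,
$\psi_1\phi^2\,(u_1)_{(0)}\xi^{-1}=-w$. The OPEs of $\xi$ with $u_1$ and of $u_2$ with
$\xi^{-1}$ have simple zeros, which cancel the pole of $\psi_2$ with $\phi^2$. Therefore
\begin{align*}
D(u_1\phi^2)&=u_1u_2+du_1+bw,\\
D\phi^1&=u_1+a+b\xi^{-1},\\
D(\xi^{-1}\phi^2)&=d\xi^{-1}+c-w.
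\end{align*}
Add these with the coefficients $1$, $-d$ and $b$.
\end{proof}

\begin{theorem}\label{duality}
For a suitable choice of the signs of the $\ee^{J^k}$ in the dual model, there is an
isomorphism of vertex algebras
$$
V_{\widetilde W_G,\,\tilde g}\cong V_{W_{G'},\,g},\qquad G'=G+q^{-1}\det A.
$$
It comes from an isomorphism of the underlying differential vertex algebras.
\end{theorem}

\begin{proof}
We first identify the lattices. Consider the substitution
$$
p_i=py_i,\qquad\eta_{p_i}=\eta_{y_i},\qquad\Gamma_i'=p^{-1}\Gamma_i,\qquad\Lambda'=p\Lambda.
$$
It maps the lattice $L_0$ of the first model isometrically to $(J^0)^\perp/J^0$. This map
is onto, because $L_0$ is unimodular and the ranks agree. It preserves the other charges,
so it matches the vectors $J^k$. Hence the two algebras $\Fock(L)$ are identified, and
$\widetilde W_G$ becomes $W_G$.

Put $n_i=\chi_{p_i}-\gamma_{p_i}-\theta_{\Gamma_i'}$. The relation $J^0=0$ reads
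$$
\chi_p=\theta_{\Lambda'}+n_1+n_2.
$$
In particular $v_p=v_{p_1}+v_{p_2}$, so the monoids $K^\dual$ agree. Put
$\psi_i=\Gamma_i'p_i$, let $\phi^i$ be the conjugate fermions, and put $\xi=p_1/p_2$. Define
the multiples $u_i$ of $\ee^{n_i}$ by $g_{p_i}\eta_{p_i}=\psi_iu_i$. These fields of
$\Fock(L_0)$ satisfy the assumptions of Lemma \ref{key}. For one of the two signs of
$\ee^{J^0}$ we have
\begin{equation}\label{difference}
D_{\widetilde W_G,\tilde g}=D_{W_G,g}+q^{-1}\Res(\Lambda'u_1u_2)=D_{W_{G'},g}+q^{-1}S,
\end{equation}
where $S=\Res\big(\Lambda'(u_1u_2-\det A)\big)$.

The field $\Lambda'h$ is even and neutral, and it lies in $\Fock_{K^\dual}$. Let
$T=\Res(\Lambda'h)$. The differential $D_{W_{G'},g}$ is the sum of \eqref{D} and of the
residues of $\Lambda'G'$, $W'$ and the $g_x\eta_x$. The latter fields have nonsingular OPEs
with $\Lambda'h$. So Lemma \ref{key} gives
$D_{W_{G'},g}(\Lambda'h)=-\Lambda'(u_1u_2-\det A)$, that is, $[T,D_{W_{G'},g}]=S$. Every
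exponent in $T$ has pairing one with every exponent in $S$, so $[T,S]=0$.

We claim that $T$ is locally nilpotent. Its exponents have square two, and any two of them
have pairing one or two. Thus $T$ preserves the sum of $\frac12(\mu,\mu)$ and the oscillator
level on the component of a lattice vector $\mu$. A sum $\mu'$ of $r$ exponents of $T$
satisfies $(\mu',\mu')\geq r^2$, while $|(\mu,\mu')|$ grows at most linearly in $r$. So for
large $r$ the image of a given element under $T^r$ would have negative oscillator level,
and it vanishes.

Consequently $\exp(q^{-1}T)$ is an automorphism of $\Fock_{K^\dual}$. It conjugates
$D_{W_{G'},g}$ to $D_{W_{G'},g}+q^{-1}S$, and \eqref{difference} finishes the proof.
\end{proof}

\section{Instanton corrections for the resolved conifold}\label{sec.local}
In this section $\cX=\{\det A=q\}\subset\CC^4\times\CC$, viewed as a family over the
$q$-line. Its fiber $X_0$ is the conifold, and
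$$
\pi:Y=\{(A,y)\in\CC^4\times\PP^1:Ay=0\}\to X_0
$$
is a small resolution. Let $j:\cX^\circ\to\cX$ be the complement of the origin.

\smallskip
The threefold $Y$ is the target of the model with variables $y_1,y_2,\Gamma_1,\Gamma_2$ of
charges $1,1,-1,-1$, neutral variables $a,b,c,d$, and superpotential
$\Gamma_1(ay_1+by_2)+\Gamma_2(cy_1+dy_2)$. We do not bosonize the neutral variables, and we
denote their free system by $\cS$. As in the proof of Theorem \ref{duality}, the lattice
algebra of the other variables is
$$
F=\Fock(\ZZ m\oplus\ZZ n)\otimes\langle\psi_1,\phi^1,\psi_2,\phi^2\rangle,
$$
where $m$ and $n$ are isotropic and $(m,n)=1$. The differential is \eqref{D}, with
$$
\xi=y_1/y_2=\ee^m,\qquad u_1=\ee^n,\qquad u_2=q\ee^{-n}.
$$
Write $F=\bigoplus_kF_k$ according to the coefficient of $n$.

\begin{definition}
The instanton corrected complex of $Y$ is the subalgebra
$$
K=\bigoplus_{k\in\ZZ}q^{\max(0,-k)}F_k\otimes\cS[q]
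$$
of $F\otimes\cS[q]$, with the differential \eqref{D}.
\end{definition}

At a nonzero value of $q$ this is the whole lattice algebra. At $q=0$ it is the truncation by
the fan of $\PP^1$. We give $\psi_i$ cohomological degree $1$ and weight $1$, and $\phi^i$
degree $-1$ and weight $0$. The field $\ee^\mu$ has degree $0$ and weight $\frac12(\mu,\mu)$.
Then $D$ has degree one and preserves weight.

\smallskip
The zero modes of $a,b,c,d$ commute with $D$. They make $K$ a complex of free modules over the
polynomial ring $\CC[A,q]$. Allowing holomorphic functions of $(A,q)$ gives a sheaf $\cK$ of
differential vertex algebras on $\CC^4\times\CC$, which as a complex is
$K\otimes_{\CC[A,q]}\cO$. For a nonconstant germ $\lambda(t)$ with $\lambda(0)=0$, a subscript
$\lambda$ denotes the base change $q=\lambda(t)$. Derived functors are always applied one
weight at a time.

\begin{theorem}\label{local}
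{\rm (a)} There is a twisted sheaf $\cD_Y^{st}$ of $(Y,0)$ and an isomorphism
$\cK/q\cK\cong R\pi_*\cD_Y^{st}$ compatible with all products.

{\rm (b)} The cohomology of $\cK$ is supported on $\cX$. On $\cX^\circ$ it lies in degree zero
and is a twisted sheaf $\cD^{st}$ of $(\cX^\circ/\CC,0)$. This sheaf is equivariant under the
scalings $(A,q)\mapsto(sA,s^2q)$.

{\rm (c)} For every $\lambda$, restriction to $\cX_\lambda^\circ$ induces an isomorphism
$\cK_\lambda\cong\tau^{\leq1}Rj_*\cD^{st}_\lambda$ near the origin.
\end{theorem}

We first prove (a), then a finiteness lemma, and then the remaining parts.

\begin{proof}[Proof of Theorem \ref{local}(a)]
Apply Proposition \ref{limit}(a) to $\PP^1$, carrying the factor $\cS$ along. On the chart with
coordinate $\xi$ the differential is
$$
\Res\big((a\xi+b)\,\xi^{-1}\psi_1+(c\xi+d)\,\psi_2\big),
$$
where $\xi^{-1}\psi_1$ and $\psi_2$ form a frame. This has the form \eqref{koszul}. Its
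cohomology is the free system with coordinates $\xi,a,c$ and conjugate fields
$$
\beta_\xi-a\beta_b-c\beta_d,\qquad\beta_a-\xi\beta_b,\qquad\beta_c-\xi\beta_d.
$$
The other chart gives the free system with coordinates $\xi^{-1},b,d$. These glue to a twisted
sheaf $\cD_Y^{st}$, and $K/qK$ computes its cohomology together with the products. All the
maps commute with the zero modes of $a,b,c,d$. The holomorphic statement follows from
Proposition \ref{gms}(c) and GAGA for the projection $\CC^4\times\PP^1\to\CC^4$.
\end{proof}

\begin{lemma}\label{perfect}
Each weight component of $K$ is homotopy equivalent to a bounded complex of free
$\CC[A,q]$-modules of finite rank, which is zero for negative weights. Near the origin this
complex can be chosen to lie in degrees $-2,\ldots,1$.
\end{lemma}

\begin{proof}
Identify the module $K$ with $F\otimes\cS[q]$ by dropping the factors $q^{\max(0,-k)}$. Write
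$D=D^\Sigma+P$, where $D^\Sigma$ raises $|k|$ by one and $P$ does not raise $|k|$. The operator
$D^\Sigma$ acts on $F$ alone. By Proposition \ref{limit}(a), its cohomology $H$ is the
cohomology of a twisted sheaf on $\PP^1$. So $H$ has finite-dimensional weight components and no
negative weights.

Choose a contraction of $(F,D^\Sigma)$ onto $H$ whose homotopy $s$ preserves weight and lowers
both the degree and $|k|$ by one. Then $sP$ lowers $|k|$, so it is locally nilpotent. The
homological perturbation lemma gives a $\CC[A,q]$-linear homotopy equivalence between $K$ and
$H\otimes\cS[q]$ with some differential. This proves the first claim.

For the second claim we must bound the derived fiber of $K$ at the origin. By the proof of part
(a), $K/qK$ is quasi-isomorphic over $\CC[A]$ to the \v Cech complex of $\cD_Y^{st}$ for two
affine charts, which lies in degrees $0$ and $1$. In each weight its terms are filtered by
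sections of vector bundles on affine open subsets of $Y$. These have flat dimension at most two
over $\CC[A]$, because $Y$ is a local complete intersection of codimension two in
$\CC^4\times\PP^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(b) and (c)]
By Lemma \ref{key} we have $Dh=q-\det A$. So the weight preserving mode of the field
$q-\det A$ acts by zero on cohomology. It differs from the element $q-\det A$ of $\CC[A,q]$ by
$\sum_{r\neq0}(a_rd_{-r}-b_rc_{-r})$. This operator commutes with $D$ and with $\CC[A,q]$. It is
locally nilpotent, since it lowers the number of modes of the fields $\beta$. By Lemma
\ref{perfect}, the cohomology is therefore supported on $\cX$.

Choose any integers $\nu(a),\ldots,\nu(q)$ with $\nu(a)+\nu(d)=\nu(b)+\nu(c)=\nu(q)$. They extend
to a grading of $K$ preserved by $D$, with
$$
\nu(u_1)=\nu(a),\quad\nu(\xi)=\nu(b)-\nu(a),\quad\nu(\psi_1)=-\nu(a),\quad\nu(\psi_2)=-\nu(d).
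$$
The choice $(1,1,1,1,2)$ gives the equivariance under scalings.

To study the open set $a\neq0$, take $\nu(a,b,c,d,q)=(0,1,1,2,2)$. Let $M^i$ be the $i$-th
cohomology of $K[a^{-1}]$. By Lemma \ref{perfect}, $\nu$ is bounded below on each weight
component of $M^i$. By part (a), the cohomology of $K[a^{-1}]/q$ lies in degree zero and is the
free system with coordinates $a^{\pm1},\xi,c$. The long exact sequence of multiplication by $q$
and the graded Nakayama lemma now show that $M^i=0$ for $i\neq0$. They also show that $M^0$ has no
$q$-torsion and that $M^0/qM^0$ is this free system.

Lift the coordinates to the classes of $a$, $-b/a$ and $c$ in $M^0$. They have $\nu=0,1,1$. Lift
their conjugate fields to homogeneous elements, which have $\nu=0,-1,-1$. On $M^0/qM^0$ we have
$\nu\geq0$ in weight zero and $\nu\geq-1$ in weight one. Hence on $qM^0$ we have $\nu\geq2$ in
weight zero and $\nu\geq1$ in weight one. The OPEs of the lifts differ from the free ones by
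elements of $qM^0$. For two conjugate fields these elements have weight at most one and
$\nu\leq0$. For a conjugate field and a coordinate they have weight zero and $\nu\leq1$. So they
all vanish.

We obtain a homomorphism from the free system over $\CC[q]$ to $M^0$. It is an isomorphism modulo
$q$. Both sides are torsion free with $\nu$ bounded below in each weight, so it is an isomorphism.
By Taylor's formula it extends to holomorphic functions of the coordinates. The extension is again
an isomorphism, as one sees on the quotients of the filtration of Proposition \ref{gms}(c), since
analytification is flat.

The open sets $b\neq0$, $c\neq0$ and $d\neq0$ are handled in the same way. One takes $\nu=0$ on the
inverted entry, $\nu=2$ on the opposite entry and $\nu=1$ on the other two. In each case the three
coordinates have $\nu=0,1,1$. This proves (b).

By Lemma \ref{perfect}, each weight component of $\cK_\lambda$ is represented near the origin of
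$\CC^5$ by a complex of free $\cO$-modules in degrees $-2,\ldots,1$. The local cohomology of $\cO$
at the origin vanishes in degrees below $5$, so that of $\cK_\lambda$ vanishes in degrees below
$3$. Hence $\cK_\lambda\to Rj_*\cD_\lambda^{st}$ is an isomorphism on cohomology sheaves of degree
at most one. The complex $\cK_\lambda$ has no others, which proves (c).
\end{proof}

\begin{remark}
One cannot replace $\tau^{\leq1}Rj_*$ by $j_*$. In weight two and scaling degree $-2$, the sheaf
$\cD_Y^{st}$ reduces to the symmetric square $\cO(-2)^{\oplus3}$ of the normal bundle of the
exceptional curve. Thus $R^1\pi_*\cD_Y^{st}\neq0$. These states disappear for $q\neq0$.
\end{remark}

\section{Twisted chiral de Rham sheaves across a conifold transition}\label{sec.global}
Let $f:\cX\to\Delta$ be a proper flat family of complex threefolds over a disc with coordinate $t$.
We assume that $f$ is smooth except at finitely many points $x_i\in X_0$, which are ordinary double
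points of $X_0$. Let $j:\cX^\circ\to\cX$ be their complement. Let $\pi:Y\to X_0$ be a small
resolution, with exceptional curves $\ell_i$. Let $\cE$ be a vector bundle on $\cX$, with pullback
$E$ to $Y$.

\smallskip
By a \emph{family of vertex algebras} over $\Delta$ we mean a collection $\cV$ of perfect complexes of
$\cO_\Delta$-modules, indexed by weight and fermion number, with a vacuum and products
$\cV\otimes^L\cV\to\cV$ that satisfy the vertex algebra identities in the derived category. Its fiber
at $t$ is the vertex algebra $H^*(\cV\otimes^L\CC_t)$.

\begin{theorem}\label{main}
Assume that the Hodge to de Rham spectral sequence of $Y$ degenerates at $E_1$ and that
$\ch_2(E)=\ch_2(TY)$ in $H^4(Y,\CC)$. Let $\cD_Y$ be any twisted sheaf of $(Y,E)$. After shrinking
$\Delta$, there is a twisted sheaf $\cD$ of $(\cX^\circ/\Delta,\cE)$ such that
$$
\cV=Rf_*\big(\tau^{\leq1}Rj_*\cD\big)
$$
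is a family of vertex algebras. Its fiber at $0$ is $H^*(Y,\cD_Y)$, and its fiber at $t\neq0$ is
$H^*(X_t,\cD_t)$, where $\cD_t$ is the twisted sheaf induced on $X_t$.
\end{theorem}

The degeneration implies that $H^2(Y,\Omega_Y^{2,cl})\to H^4(Y,\CC)$ is injective. So twisted sheaves
of $(Y,E)$ do exist, by Proposition \ref{gms}(b).

\smallskip
We fix disjoint neighborhoods $U_i$ of the $x_i$ on which $\cE$ is trivial, $\cX$ is given by
$\det A=\lambda_i(t)$, and $Y$ is given by $Ay=0$. The last condition is arranged by transposing $A$ if
necessary. Let $\cK_i$ be the tensor product of $\cK_{\lambda_i}$ with the free fermions of $\cE$,
placed in cohomological degree zero. We call its cohomology on $U_i^\circ=U_i\setminus\{x_i\}$ the
\emph{standard} twisted sheaf. The main step is to find a sheaf $\cD$ that is standard near all the
$x_i$. We will show that the obstruction to this is topological and independent of $t$, so that it can be
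computed on $Y$.

\smallskip
Put $R=\CC\{t\}$ and $\cZ=\Omega^1_{\cX/\Delta}/d\cO_\cX$. On $\cX^\circ$ the differential identifies
$\cZ$ with the sheaf of closed relative two-forms. Cohomology over $X_0$ of a sheaf on $\cX$ will mean
the limit over neighborhoods of $X_0$. Along $X_0$ there is an exact sequence
\begin{equation}\label{four}
0\to R\to\cO_\cX\to\Omega^1_{\cX/\Delta}\to\cZ\to0.
\end{equation}

\begin{lemma}\label{band}
{\rm (a)} The sheaf $\cZ$ has no $t$-torsion, and $\cZ/t\cZ\cong R\pi_*\Omega_Y^{2,cl}$.

{\rm (b)} The map $H^2(X_0,\cZ)\to H^4(X_0,\CC)\otimes R$ defined by \eqref{four} is injective.

{\rm (c)} The map $H^1(X_0,\cZ)\to H^1(Y,\Omega_Y^{2,cl})$ is surjective.
\end{lemma}

\begin{proof}
(a) The first three terms of \eqref{four} have no $t$-torsion. Their reduction
$0\to\CC\to\cO_{X_0}\to\Omega^1_{X_0}$ is exact. Hence $\cZ$ has no $t$-torsion, and $\cZ/t\cZ$ is the
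cokernel of the last map.

We compare this sequence with the one on $Y$. We have $R\pi_*\cO_Y=\cO_{X_0}$. The sheaf
$\Omega^1_{X_0}$ has depth two at the nodes, so it is reflexive and equals $\pi_*\Omega_Y^1$. Near
$\ell_i$, the sheaf $\Omega_Y^1$ is an extension of the pullback of $\cO_{\PP^1}(1)^{\oplus2}$ by that of
$\cO_{\PP^1}(-2)$. It follows that the stalk of $R^1\pi_*\Omega_Y^1$ at $x_i$ is
$H^1(\ell_i,\Omega^1_{\ell_i})$. The only higher direct image of $\CC$ has stalk $H^2(\ell_i,\CC)$, which
maps isomorphically onto it. These two contributions cancel, which proves (a).

(b) Let $C$ be the complex $\cO_\cX\to\Omega^1_{\cX/\Delta}$ in degrees $0$ and $1$. We need to show that
$H^3(X_0,\CC)\otimes R\to H^3(X_0,C)$ is surjective. By (a) and the degeneration on $Y$, the map
$H^2(X_0,\cZ/t\cZ)\to H^4(X_0,\CC)$ is injective. So $H^3(X_0,\CC)$ surjects onto $H^3(X_0,C/tC)$. This
surjection factors through the subspace $H^3(X_0,C)/t$. The module $H^3(X_0,C)$ is finitely generated over
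$R$ by Grauert's theorem, and Nakayama's lemma applies.

(c) By (b) the module $H^2(X_0,\cZ)$ is torsion free. Now use (a).
\end{proof}

Suppose that a twisted sheaf is chosen on each $U_i^\circ$. This choice glues the gerbe of twisted sheaves
of $(\cX^\circ/\Delta,\cE)$ to the trivial $\cZ$-gerbes on the $U_i$, and so defines a class in
$H^2(X_0,\cZ)$. Let $o$ be the class defined by the standard sheaves.

\begin{lemma}\label{constant}
The image of $o$ in $H^4(X_0,\CC)\otimes R$ does not depend on $t$.
\end{lemma}

\begin{proof}
We compare the standard sheaves with a second choice. In the notation of Section \ref{sec.overview}, the free
system $\cS$ on $\CC^4$ gives a twisted sheaf $\cS^{\det}$ for the family
$\det:\CC^4\setminus\{0\}\to\CC$. Let $o'$ be the class defined by the sheaves $\cS^{\det}_{\lambda_i}$. We
suppress the free fermions of $\cE$ in the notation.

We claim that the image of $o'$ is constant. Let $\cS'$ be the free system on the manifold
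$\CC^4\times\Delta$ over a point, and put $g_i=\det A-\lambda_i(t)$. The fiber of $(\cS')^{g_i}$ over $0$ is a
twisted sheaf $\cC_i$ on the manifold $U_i^\circ$ over a point. Both $\cC_i^{\,t}$ and $\cS^{\det}_{\lambda_i}$
are equal to the centralizer of $t$ and $\det A$ in $\cS'$, modulo the ideal generated by $g_i$ and
$\partial t$. This can be checked in coordinates that include $t$ and $g_i$. The $\cC_i$ extend the gerbe of
twisted sheaves on the manifold $\cX^\circ$ to a gerbe on $\cX$ with band $\Omega^1_\cX/d\cO_\cX$. The functor
$\cC\mapsto\cC^t$ shows that its class maps to $o'$. The absolute analog of \eqref{four} begins with $\CC$ in
place of $R$. So the image of $o'$ comes from $H^4(X_0,\CC)$, as claimed.

The difference $o-o'$ is, up to sign, the Mayer-Vietoris coboundary of the classes $\lambda_i^*\epsilon$, where
$$
\epsilon=[\cD^{st}]-[\cS^{\det}]\in H^1(\CC^4\setminus\{0\},\cZ).
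$$
The punctured conifold retracts to $S^2\times S^3$, so \eqref{four} sends $\epsilon$ to an element
$$
\kappa(q)\in H^3(S^2\times S^3,\CC)\otimes\CC\{q\}.
$$
The image of $o-o'$ is the coboundary of the classes $\kappa(\lambda_i(t))$. Both $\cD^{st}$ and $\cS^{\det}$
are equivariant under the scalings, and the scalings act trivially on $H^3(S^2\times S^3,\CC)$. Therefore
$\kappa(s^2q)=\kappa(q)$ for all $s\in\CC^*$, and $\kappa$ is constant.
\end{proof}

\begin{proposition}\label{exists}
After shrinking $\Delta$ and the $U_i$, there is a twisted sheaf $\cD$ of $(\cX^\circ/\Delta,\cE)$ which is standard
on each $U_i^\circ$, and such that gluing $\cD/t\cD$ with the sheaves $\cD_Y^{st}$ near the $\ell_i$ gives $\cD_Y$.
\end{proposition}

\begin{proof}
Modulo $t$, the standard sheaves extend over the $\ell_i$ by Theorem \ref{local}(a). So the image of $o$ in
$H^2(Y,\Omega_Y^{2,cl})$ is the class of the gerbe of twisted sheaves of $(Y,E)$, which is zero. By Lemma
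\ref{band}(a), the image of $o$ in $H^4(X_0,\CC)\otimes R$ vanishes at $t=0$. It is then zero by Lemma
\ref{constant}, and $o=0$ by Lemma \ref{band}(b).

Thus the glued gerbe has an object over a neighborhood of $X_0$. This is a twisted sheaf $\cD$ which differs from
the standard one on $U_i^\circ$ by a $\cZ$-torsor defined on all of $U_i$. The torsor is trivial near $x_i$, so
$\cD$ is standard there. The resulting twisted sheaf on $Y$ differs from $\cD_Y$ by a class in
$H^1(Y,\Omega_Y^{2,cl})$. We lift this class by Lemma \ref{band}(c) and twist $\cD$ by the lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\cD$ from Proposition \ref{exists} and put $\cA=\tau^{\leq1}Rj_*\cD$. This is a complex of
$f^{-1}\cO_\Delta$-modules. It restricts to $\cD$ on $\cX^\circ$, and to $\cK_i$ on $U_i$ by Theorem
\ref{local}(c).

We will use the following gluing principle. Let $G$ and $G'$ be complexes on $\cX$, or on $X_0$, which are sheaves
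in degree zero away from the $x_i$. Then ${\rm Ext}^{-1}(G,G')=0$ on the punctured neighborhoods of the $x_i$. By the
Mayer-Vietoris sequence, morphisms $G\to G'$ given near the $x_i$ and away from them glue uniquely, provided that they
agree on the overlaps.

The sheaves $\cD$ and $\cK_i$ are flat over $\Delta$. So their products glue to morphisms
$\cA\otimes^L\cA\to\cA$, and likewise for the vacuum. For fixed weights each vertex algebra identity has finitely many
terms. It holds on $\cX^\circ$ and on the $U_i$, hence globally by the uniqueness. In the same way, the isomorphisms of
Theorem \ref{local}(a) glue to an isomorphism
$$
\cA\otimes^L\CC_0\cong R\pi_*\cD_Y
$$
compatible with the products. For $t\neq0$ we have $\cA\otimes^L\CC_t=\cD_t$. Proper base change shows that
$\cV=Rf_*\cA$ has the stated fibers.

It remains to show that the weight components of $\cV$ have coherent cohomology, which on a disc makes them perfect. By
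Proposition \ref{gms}(c), a weight component of $\cD$ has a finite filtration whose quotients are vector bundles
$\mathcal F$ on $\cX^\circ$. These extend to coherent sheaves on $\cX$. Since $\cX^\circ$ is smooth of dimension four,
$R^kj_*\mathcal F$ is coherent for $k\leq2$, by the finiteness theorem for local cohomology \cite[Chapter II]{BS}. In
particular $R^2j_*$ of every step of the filtration is a finite-dimensional skyscraper sheaf. So the functor
$\tau^{\leq1}Rj_*$ takes the short exact sequences of the filtration to exact triangles, up to finite-dimensional skyscraper
sheaves. Grauert's theorem for the complexes $\tau^{\leq1}Rj_*\mathcal F$ and induction on the filtration finish the proof.
\end{proof}

\begin{corollary}\label{semicont}
In each cohomological degree, weight and fermion number we have
$\dim H^*(X_t,\cD_t)\leq\dim H^*(Y,\cD_Y)$ for small $t$. There is a spectral sequence of vertex algebras which starts with
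$H^*(Y,\cD_Y)$ and whose limit has the graded dimensions of $H^*(X_t,\cD_t)$ for all $t$ outside a countable set.
\end{corollary}

\begin{proof}
Use semicontinuity for perfect complexes and the Bockstein spectral sequence of multiplication by $t$.
\end{proof}

The part of a twisted sheaf of weight one and fermion number zero is built from $\Omega^1$, ${\rm End}\,E$ and $T$. So
Corollary \ref{semicont} compares the K\"ahler, bundle and complex structure deformations of the two sides taken together. It
fails for the complex structure deformations alone, as the example of the next section shows.

\begin{remark}\label{friedman}
Conversely, consider a deformation of $R\pi_*\cD_Y$ which is given by the $\cK_i$ near the nodes and by a twisted sheaf
elsewhere. By Theorem \ref{local}, its part of weight zero and fermion number zero is the structure sheaf of a smoothing of
$X_0$ with local equations $\det A=\lambda_i(t)$. For a Calabi-Yau threefold $Y$, Friedman \cite{Fr} showed that this forces a
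relation $\sum_i\lambda_i'(0)[\ell_i]=0$, in coordinates adapted to the volume form. So Friedman's obstruction to smoothing is
also an obstruction to turning on the instantons of the $\ell_i$. This agrees with the expectation of \cite{DSWW} that an
uncancelled instanton destabilizes a (0,2) model.
\end{remark}

\section{The quintic and other projective transitions}\label{sec.quintic}
Take general forms $l_1,l_2$ of degree one, $R_1,\ldots,R_5$ of degree four and $G$ of degree five on $\PP^4$. Consider the model
with bosons $x_0,\ldots,x_4,p_1,p_2$ of charges $1,\ldots,1,-2,-5$, and fermions
$\Gamma_1',\Gamma_2',\Lambda_3,\Lambda_4,\Lambda_5,\Lambda_6,\Lambda'$ of charges $1,1,1,1,1,2,-5$. Its superpotential is \eqref{W}
with
$$
A=\begin{pmatrix}l_1&R_1\\l_2&R_2\end{pmatrix},\qquad W'=\Lambda_6p_1+\sum_{k=3}^5\Lambda_kR_kp_2.
$$
It has a geometric phase on the quintic $G=0$. The pair $p_1,\Lambda_6$ cancels in the monad, and
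$$
E^\dual=\ker\big((R_1,\ldots,R_5):\cO(1)^{\oplus5}\to\cO(5)\big).
$$
These are the familiar rank four deformations of $T\oplus\cO$.

\smallskip
The dual model has a geometric phase on $Y=\{l_iy_1+R_iy_2=0,\ i=1,2\}$. This is a small resolution of the quintic $X_0=\{\det A=0\}$,
which has $16$ nodes. Its Hodge numbers $(h^{1,1},h^{2,1})$ are $(2,86)$, while those of a smooth quintic are $(1,101)$. In the basis of
charges where $x_i,y_1,y_2$ have degrees $(1,0),(3,1),(0,1)$, the bundle is given by
$$
\widetilde E^\dual=\ker\big(\cO(0,1)\oplus\cO(1,0)^{\oplus3}\oplus\cO(2,0)\to\cO(5,1)\big),
$$
where the map is $(G,R_3y_2,R_4y_2,R_5y_2,y_1)$. Theorem \ref{duality} gives the following.

\begin{corollary}
The instanton corrected vertex algebra of $(Y,\widetilde E)$, with K\"ahler parameter $q$ on the exceptional curves, is isomorphic to the
instanton corrected vertex algebra of the quintic $l_1R_2-l_2R_1+qG=0$ with the bundle $E$.
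\end{corollary}

Theorem \ref{main} applies to this pair as well. Let $\cX=\{\det A+tG=0\}$ and $\mathcal B=\cO(1)^{\oplus3}\oplus\cO(2)$. Let
$F:\mathcal B\to\cO(2)\oplus\cO(5)$ be the map defined by $W'$. Using row vectors, put
$$
\cE^\dual=\{(v,w)\in\cO_\cX(1)^{\oplus2}\oplus\mathcal B:\ vA+tF(w)=0\}.
$$
For $t\neq0$ this is the bundle $E^\dual$. Where $G\neq0$, in particular near the nodes, the equation is equivalent to
$Gv=F(w)\,{\rm adj}A$. There both $\cE^\dual$ and $\widetilde E^\dual$ project isomorphically to $\mathcal B$. Near a smooth point of $X_0$ we
can bring $A$ to the form ${\rm diag}(1,-tG)$. We then eliminate $v_1$ and divide by $t$, which leaves the equation $Gv_2=F(w)y$. Up to the sign of
$v_2$, this is the equation of $\widetilde E^\dual$. So $\cE$ is locally free and pulls back to $\widetilde E$.

\smallskip
Bundles as in Theorem \ref{main} exist far more generally.

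\begin{proposition}\label{bundles}
Suppose that $\cX$ is a manifold, that $f$ is projective, and that some divisor on $Y$ has degree one on each $\ell_i$. After shrinking $\Delta$, there
is a bundle $\cE$ which satisfies the assumptions of Theorem \ref{main} and has the same Chern classes as $TX_t$ on $X_t$ for $t\neq0$.
\end{proposition}

\begin{proof}
Let $\iota:Y\to\cX$ be the natural map. The image of $df:\iota^*T\cX\to\cO_Y$ is the ideal of $\bigcup\ell_i$. Its kernel is reflexive, and so equals $TY$.
Hence $\ch_2(TY)=\iota^*\ch_2(T\cX)+\sum_i[\ell_i]$.

For $S,S'\in H_4(Y)$ we claim that $\iota_*S\cdot\iota_*S'=\sum_i(S\cdot\ell_i)(S'\cdot\ell_i)$. Away from the nodes, $\iota_*S$ can be pushed off $X_0$. So the
intersection number is a sum of linking numbers in small spheres around the $x_i$. Each of them is bilinear in the classes that $S$ and $S'$ define in
$H_3(S^2\times S^3)=\ZZ$, that is, in $S\cdot\ell_i$ and $S'\cdot\ell_i$. The transversal planes $a=c=0$ and $b=d=0$ show that the coefficient is one.

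For the given divisor $S$ we get $\iota^*\iota_*S=\sum_i[\ell_i]$. So $T\cX$, plus the combination of structure sheaves defined by the cycle $\iota_*S$, has the
required $\ch_2$. Finally, every class in $K$-theory is represented by a vector bundle modulo trivial bundles. Indeed, any bundle is a quotient of a sum of copies of
$\cO(-k)$ for large $k$, and $\cO(-k)$ is a subbundle of a trivial bundle.
\end{proof}

Proposition \ref{bundles} covers the determinantal transitions by which Green and H\"ubsch \cite{GH} connected the Calabi-Yau complete intersections in products of
projective spaces. We make no claim that these bundles are stable.

\section{Concluding comments}\label{sec.last}
Our results concern vertex algebras, that is, half-twisted theories. We have not constructed unitary conformal field theories. The identification of the lattice algebras
with the physical ones remains the conjecture of \cite{B,BK}. Also, \cite{DK,BR} consider a second kind of exchange, which does not change the gauge group. Theorem
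\ref{duality} does not apply to it, and we do not know whether it is an isomorphism.

\smallskip
Theorem \ref{main} includes the instantons of the contracted curves and leaves the other curves at infinite area. It needs a bundle that is trivial on the contracted curves, so it
does not apply to $E=TY$. It would be interesting to find the local model for other splitting types, and for curves with other normal bundles.

\smallskip
Finally, Remark \ref{friedman} suggests a geometric meaning for the first instanton correction to the algebras of \cite{BK}. For a general bundle, we expect it to be the first order
smoothing of the threefold obtained by contracting the $2875$ lines on the quintic. Friedman's relation for this smoothing should be the sum rule of Beasley and Witten \cite{BW}.

\end{document}
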